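\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newtheorem{thm0}{Theorem}
\newtheorem{cor0}[thm0]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem0}[thm0]{Remark}

\title[Galois covers and concurrent lines]{Galois covers and nodal degenerations of curves with concurrent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Artal, Cogolludo and Tokunaga found two families of plane curves, formed by an irreducible curve and two lines, in which one extra node creates new Galois covers. We extend their theorems to any irreducible curve, any number of concurrent lines, and all covers in which the meridians of the curve commute. For a nodal curve of genus $g$ and degree $d\ge 2g+3$ we compute the whole fundamental group, whatever the contacts with the lines, and we show that this bound is optimal for every $g$. In this range we determine all the changes of the group that a node can cause, and all the finite groups that detect them.
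\end{abstract}
\maketitle

\section*{Introduction}

Let $\{C_t\}$ be a family of reduced complex plane curves over a disk, all with the same number of irreducible components. Suppose that it is equisingular, except that $C_0$ has one additional node. Such a family is a \emph{simple nodal degeneration}, and it induces an epimorphism
\[
h_t:\pi_1(\PP^2\setminus C_0)\to\pi_1(\PP^2\setminus C_t),\qquad t\ne0 .
\]
For a finite group $G$, a \emph{$G$-cover for $C$} is a connected Galois cover of $\PP^2$ unramified outside $C$, given by an epimorphism $\pi_1(\PP^2\setminus C)\to G$. Its \emph{inertia data} are the conjugacy classes of the images of the meridians of the components of $C$. We say that $G$ \emph{detects} the degeneration if some inertia data occur for $C_0$ and not for $C_t$.

Fix distinct lines $L_1,\dots,L_r$, $r\ge2$, through a point $P$. Let $D$ be an irreducible curve of degree $d$ and multiplicity $d-k$ at $P$, where $k\ge1$. Let $X$ be its normalization and $g$ the genus of $X$. We consider three types of curves $C=D+L_1+\dots+L_r$; in a degeneration, only $D$ moves.

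\begin{description}
\item[Type I] $r=k=2$, the point $P$ is ordinary for $D$, and each $L_i$ meets $D\setminus\{P\}$ at a single point $P_i$, which is a tangency or a singularity $\mathbb A_{2j}$.
\item[Type II] $r=2$, $k\ge3$, the point $P$ is ordinary for $D$, and each $L_i$ has contact of order $k$ with $D$ at a smooth point $P_i\ne P$.
\item[Type III] No condition at all. This includes types I and II.
\end{description}

Ordinary points may have multiplicity $0$ or $1$. We call $C$ \emph{nodal} if $P$ is ordinary for $D$, no $L_i$ is tangent to $D$ at $P$, and the other singular points of $D$ are nodes outside the lines. The contacts of the lines with $D\setminus\{P\}$ are unrestricted.

Types I and II were introduced by Artal, Cogolludo and Tokunaga \cite{ACT}. Their two main theorems concern the dihedral groups $D_{2m}$ for type I and a group $G(k)=(\ZZ/2)^{k-1}\rtimes\ZZ/k$ for type II. Covers with prescribed ramification exist if $D$ is rational. They do not exist otherwise, provided that $m$ is odd in the first case, and that the intermediate cyclic cover is branched only along the lines in the second. The same authors computed the fundamental group of rational nodal curves of type II under a reality assumption, and of the curves degenerating to these \cite[Prop.~6.2]{ACT}.

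In general, rationality has to be replaced by a subgroup of the free group
\[
F=\pi_1\Bigl(\PP^2\setminus\bigcup L_i\Bigr)=\langle\gamma_1,\dots,\gamma_r\mid\gamma_1\cdots\gamma_r=1\rangle ,
\]
where $\gamma_i$ is a meridian of $L_i$. Let $H=H(C)\subset F$ be the image of the fundamental group of the normalization of $D\setminus\bigcup L_i$. It is defined up to conjugation, and its index divides $k$.

\begin{thm0}\label{thm:covers}
Let $C$ be of type III, with arbitrary singularities. Let $c_1,\dots,c_r,c$ be conjugacy classes of a finite group $G$ such that the elements of $c$ commute with each other. A $G$-cover for $C$ with inertia $c_i$ along $L_i$ and $c$ along $D$ exists if and only if $G$ has generators $b_i\in c_i$ and $a\in c$ such that
\begin{enumerate}[\rm(i)]
\item $b_1\cdots b_r\,a^d=1$, and
\item $H$ fixes $a$, where $\gamma_i$ acts on $c$ as conjugation by $b_i$.
\end{enumerate}
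\end{thm0}

This contains both main theorems of \cite{ACT} and removes their provisos.

\begin{cor0}\label{cor:ACT}
Let $C$ be of type I or II, and let $n$ be the order of $P_1-P_2$ in $\operatorname{Pic}^0(X)$. Then $H=\lambda\ZZ\subset\ZZ=F$, where $\lambda=k/n$. Moreover:
\begin{enumerate}[\rm(i)]
\item For type I and any $m\ge3$, a $D_{2m}$-cover with ramification indices $2,2,m$ along $L_1,L_2,D$ exists if and only if $D$ is rational.
\item For type II, a $G(k)$-cover with ramification indices $k,k,2$ along $L_1,L_2,D$ exists if and only if $D$ is rational.
\end{enumerate}
\end{cor0}

Put $W(H)=\ZZ[F/H]\rtimes F$. For $r=2$, the group $W(\lambda\ZZ)=\ZZ^\lambda\rtimes\ZZ$ is the group $K_\lambda$ of \cite{ACT}. There is always an epimorphism $\pi_1(\PP^2\setminus C)\to W(H)$, see Lemma~\ref{lem:ab}. When it is bijective, Theorem~\ref{thm:covers} describes \emph{all} Galois covers for $C$.

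\begin{thm0}\label{thm:group}
The map $\pi_1(\PP^2\setminus C)\to W(H)$ is an isomorphism in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $C$ is nodal and $d\ge2g+3$, with $r$ arbitrary;
\item $C$ is nodal, $r\le3$ and $d\ge2r-1$, which includes every nodal curve of type II;
\item $C$ is any curve of type I with $d\ge3$.
\end{enumerate}
For every $g\ge0$ there is a nodal curve with $d=2g+2$ and $r=\min(g+2,4)$ for which it is not injective. Hence none of these bounds can be relaxed.
\end{thm0}

Next we determine the possible effects of a node.

\begin{thm0}\label{thm:deg}\mbox{}
\begin{enumerate}[\rm(i)]
\item In a simple nodal degeneration with $C_0$ as in Theorem~\ref{thm:group}{\rm(i)--(iii)}, $h_t$ is the natural map $W(H)\to W(\langle H,\gamma\rangle)$ for some $\gamma\in F$. Conversely, let $H\subset F$ have finite index, $\gamma\in F\setminus H$ and $d\ge r[F:H]$. Then this map occurs with $C_0$ nodal and $\deg D_0=d\ge 2g+3$.
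\item Fix $d\ge k\ge3$. Call $(g,n)$ \emph{admissible} if $(g,n)=(0,1)$, or if
\[
n\mid k\quad\text{and}\quad 1\le g\le\tfrac12(n-1)(2d-k-2).
\]
These are exactly the invariants $(g,n)$ of the nodal curves of type II. Any such curve is a simple nodal degeneration of curves with invariants $(g+1,n')$ if and only if $(g+1,n')$ is admissible and $n\mid n'$. The map $h_t:K_{k/n}\to K_{k/n'}$ is bijective if and only if $n=n'$.
\end{enumerate}
\end{thm0}

In particular, simple nodal degenerations of type II that change the group exist for all $d\ge k\ge3$, and $D_0$ can be non-rational exactly when $k$ is composite. The groups $D_{2m}$ and $G(k)$ are two instances of the following characterization.

\begin{thm0}\label{thm:detect}
A finite group detects some simple nodal degeneration with $C_0$ as in Theorem~\ref{thm:group}{\rm(i)--(iii)} if and only if it has a non-central abelian normal subgroup.
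\end{thm0}

\begin{cor0}\label{cor:detect}
Let $G$ be a finite group.
\begin{enumerate}[\rm(i)]
\item If $G$ is supersolvable or metabelian, it detects some simple nodal degeneration of plane curves if and only if it is not abelian.
\item The number of homomorphisms $\pi_1(\PP^2\setminus C_t)\to G$ is constant in every simple nodal degeneration if and only if $G$ is abelian.
\end{enumerate}
\end{cor0}

If $D$ has worse singularities, further groups appear already for type II.

\begin{thm0}\label{thm:wreath}\mbox{}
\begin{enumerate}[\rm(i)]
\item A finite group $G$ admits a $G$-cover for some curve of type II if and only if it is generated by two elements.
\item Let $Q$ be a finite group with two generators and cyclic abelianization, and let $j\ge2$. There is a simple nodal degeneration of curves of type II such that $C_0$ has a cover with group $Q\wr\ZZ/j$, while $\pi_1(\PP^2\setminus C_t)\cong\ZZ^2$ for $t\neq0$.
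\end{enumerate}
\end{thm0}

Several ingredients come from earlier work. Theorem~\ref{thm:group}(ii) follows from a theorem of Nori \cite{Nori}, except when $r=3$ and $g\le1$. Nori's inequality can fail by an arbitrary amount in case (i). There we use instead the monodromy of a family of projections of $X$; see Shimada \cite{Shimada} for a commutativity theorem on general projections, without tangent lines. For smooth curves, the relation between torsion classes and splitting in cyclic covers is developed in \cite{ABST}. On toric surfaces, abelian analogues of $H$ and of the labels of nodes used below are due to Lang and Tyomkin \cite{Lang,LT}. The list of admissible pairs corresponds to the lattice condition of \cite[Theorem~1]{LT}, and we do not claim it as new. The proof of Theorem~\ref{thm:wreath} uses pencils with two multiple fibers, an idea going back to Zariski \cite{Zariski}.

\begin{rem0}
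We do not know whether every non-abelian finite group detects some simple nodal degeneration. Corollary~\ref{cor:detect}(ii) settles only the analogous question in which disconnected covers are also counted.
\end{rem0}

\section{Preliminaries}\label{sec:prel}

Let $C$ be of type III. Choose affine coordinates $(x,y)$ such that $L_r$ is at infinity and the other lines through $P$ are vertical. Then
\[
U:=\PP^2\setminus\bigcup L_i=T\times\CC,\qquad T=\PP^1\setminus S,
\]
where $S$ consists of $r$ points, one of which is $\infty$. Let $\Sigma_1$ be the blow-up of $\PP^2$ at $P$, with exceptional curve $E$; strict transforms are denoted by a bar. The function $x$ defines a map $\phi:X\to\PP^1$ of degree $k$, and $H=\phi_*\pi_1(\phi^{-1}(T))$. We write
\[
\Gamma=\pi_1(\PP^2\setminus C),\qquad N=\ker(\Gamma\to F).
\]
A vertical line $\Phi\subset U$ is \emph{generic} if it meets $D$ in $k$ distinct points. The projection $U\setminus D\to T$ is a surjective submersion with connected fibers. Hence $N$ is the image of $\pi_1(\Phi\setminus D)$ for any generic $\Phi$ \cite[Lemma~1.5]{Nori}.

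\begin{lem}\label{lem:ab}
There is an isomorphism of $F$-modules $N/[N,N]\cong\ZZ[F/H]$ under which the meridians of $D$ correspond to the basis elements $e_{wH}$. Hence $\Gamma/[N,N]\cong W(H)$.
\end{lem}

\begin{proof}
The universal cover $\widetilde U=\widetilde T\times\CC$ is contractible. If $\widetilde D$ is the preimage of $D$, then $N=\pi_1(\widetilde U\setminus\widetilde D)$. Removing the discrete set $\operatorname{Sing}\widetilde D$ from $\widetilde U$ does not change $H_1$ or $H_2$. The exact sequence of the pair and the Thom isomorphism then give
\[
H_1(\widetilde U\setminus\widetilde D)\cong H_0(\widetilde D\setminus\operatorname{Sing}\widetilde D).
\]
So $N/[N,N]$ is free abelian, with one meridian for each irreducible component of $\widetilde D$. The smooth part of $D\cap U$ is connected, and the image of its fundamental group in $F$ is $H$. Thus the components form the $F$-set $F/H$. The extension splits because $F$ is free.
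\end{proof}

A node of $D\cap U$ has \emph{label} $\gamma\in F$ if it has a preimage in $\widetilde U$ whose branches lie on the components $H$ and $\gamma H$. Every node has a label.

\begin{lem}\label{lem:ker}
In a simple nodal degeneration, $\ker h_t$ is normally generated by $\mu^{-1}\mu'$, where $\mu,\mu'$ are the two local meridians at the new node. Suppose that the curves are of type III, that $H=H(C_0)$ and that the node has label $\gamma$. Then $H(C_t)=\langle H,\gamma\rangle$. If moreover $N$ is abelian for $C_0$, then $h_t$ is the natural map $W(H)\to W(\langle H,\gamma\rangle)$.
\end{lem}

\begin{proof}
The first assertion is classical. The family is topologically trivial outside a small ball around the node. Inside the ball, the group $\langle\mu,\mu'\rangle\cong\ZZ^2$ of the complement is replaced by its quotient by $\mu=\mu'$, and van Kampen's theorem applies.

For type III, the map $h_t$ preserves meridians and commutes with the maps to $F$. So the module $N/[N,N]$ of $C_t$ is the quotient of $\ZZ[F/H]$ by the submodule generated by $e_H-e_{\gamma H}$. This quotient is $\ZZ[F/\langle H,\gamma\rangle]$. By Lemma~\ref{lem:ab}, $H(C_t)$ is the stabilizer of a meridian in it. Both remaining assertions follow.
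\end{proof}

Let $Y\to\PP^2$ be a sequence of blow-ups over points of $C$ such that the strict transform $D_Y$ is nodal and transversal to the union $R$ of the other components of the total transform of $C$. Put
\[
\kappa=-K_Y\cdot D_Y=3d-\sum m_j ,
\]
where the $m_j$ are the multiplicities of the successive strict transforms of $D$ at the centers. If $C$ is nodal, we blow up $P$, and we blow up $m$ times at each contact of order $m\ge2$ with a line. In this case
\begin{equation}\label{eq:kappa}
\kappa\ge 3d-(d-k)-rk=2d-(r-1)k .
\end{equation}

\begin{lem}\label{lem:Y}\mbox{}
\begin{enumerate}[\rm(i)]
\item If $\kappa+2g-2>0$, then $N$ is abelian.
\item If $\kappa>0$, each node of $D_Y$ is the new node of a simple nodal degeneration with $C_0=C$, obtained by moving $D_Y$ in $|D_Y|$.
\end{enumerate}
\end{lem}

\begin{proof}
If $D_Y$ has $\delta$ nodes, adjunction gives $D_Y^2-2\delta=\kappa+2g-2$.

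(i) Nori's theorem \cite[Prop.~3.27]{Nori} states the following. If an irreducible curve $D_Y$ on a smooth projective surface $Y$ has $\delta$ nodes as its only singularities, is transversal to a curve $R$, and satisfies $D_Y^2>2\delta$, then the kernel of $\pi_1(Y\setminus(D_Y\cup R))\to\pi_1(Y\setminus R)$ is abelian. Here $Y\setminus R$ is $U$ minus a finite set, so this kernel is $N$.

(ii) This is the Severi--Tannenbaum argument \cite{Tan}. The subsheaf of $\OO_{D_Y}(D_Y)$ of sections vanishing at the nodes is the direct image of a line bundle on $X$ of degree $D_Y^2-2\delta>2g-2$, so its $H^1$ vanishes. Since also $H^1(Y,\OO_Y)=0$, sections of $\OO_Y(D_Y)$ take arbitrary values at the nodes. Thus $|D_Y|$ maps submersively to the product of the versal deformations of the nodes, and we can smooth one node while keeping the others. The nearby curves are irreducible and transversal to $R$, and have the same intersection numbers with its components. Their images in $\PP^2$ form the required family.
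\end{proof}

We now describe the curves with a given projection. Fix a smooth projective curve $X$ of genus $g$, a map $\phi=x:X\to\PP^1$ of degree $k$, and a reduced divisor $Z$ of degree $d-k$ which $\phi$ maps injectively into $T$. Consider the space of rational functions
\[
V=H^0\bigl(X,\OO(\phi^*\infty+Z)\bigr).
\]
If $v\in V$ has a pole at each point of $Z$, then $(x,v)$ extends to a map $X\to\Sigma_1$ which pulls $E$ back to $Z$. Let $V^\circ$ be the Zariski open set of those $v$ for which this map is an immersion whose only multiple points are transversal double points outside $E\cup\bigcup\overline L_i$.

Each $v\in V^\circ$ gives a nodal curve $C_v=D_v+\sum L_i$ with $\deg D_v=d$. Every nodal curve of type III arises in this way, with $v=y$. The contact orders with the lines are ramification indices of $\phi$, so the family $\{C_v\}$ is equisingular. The complements therefore form a locally trivial fibration over the connected set $V^\circ$.

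Let $T'$ be the complement in $T$ of $\phi(Z)$ and of the branch points of $\phi$. Let $B$ be the smooth curve of pairs $(p,p')$ with $p\ne p'$ and $\phi(p)=\phi(p')\in T'$, and put $\partial v(p,p')=v(p)-v(p')$. For $v\in V^\circ$, the zeros of $\partial v$ on $B$ give the nodes of $D_v$ over $T'$.

\begin{lem}\label{lem:gen}
Let $d\ge2g+3$. The linear forms $v\mapsto\partial v(p,p')$ are non-zero, and are not proportional for distinct unordered pairs. A general $v\in V$ lies in $V^\circ$, and $\partial v$ has a zero on every component of $B$.
\end{lem}

\begin{proof}
By Riemann--Roch, a subscheme of length at most $4$ imposes independent conditions on $V$. This gives the first assertion.

In the finitely many fibers outside $T'$, we require that $v$ have a pole at each point of $Z$. We also require that the fiber coordinate ($v$, or $v/x$ over $\infty$) separate the other points of each fiber, and have non-zero derivative at those where $\phi$ ramifies. This excludes finitely many hyperplanes of $V$.

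Over $T'$ all branches are graphs. The triples of points in a fiber form a curve, and equality of $v$ on a triple amounts to two independent conditions. So a general $v$ gives no triple point. The functions $\partial v$ have no common zero on $B$, so by Bertini's theorem a general one has only simple zeros. These give transversal double points. Hence a general $v$ lies in $V^\circ$.

Finally, the set of $v$ such that $\partial v$ has a zero on a given component of $B$ is constructible and contains infinitely many hyperplanes. It therefore contains a dense open set.
\end{proof}

\section{An example with non-rational curves}

Let $D$ be the quartic parametrized by $z\mapsto(z^4,z+z^3)$, with equation
\[
(y^2-2x)^2=x(x+1)^2 .
\]
Together with the line $x=0$ and the line at infinity, it forms a nodal curve of type II with $d=k=4$ and $H=4\ZZ$. By Theorem~\ref{thm:group}, its group is $K_4$. The node $(1,0)$ comes from the parameters $\pm i$ and has label $2$. The nodes $(-1,\pm\sqrt{-2})$ come from the pairs $z,iz$ with $z^2=i$ and have label $1$.

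Using Lemmas~\ref{lem:ker} and~\ref{lem:Y}, we smooth first $(1,0)$ and then another node. This gives curves of genera $0,1,2$ and epimorphisms
\[
K_4\to K_2\to K_1=\ZZ^2 .
\]
Neither is injective, and the second degeneration involves no rational quartic. If we start instead with a node of label $1$, we obtain a curve of genus $1$ with group $\ZZ^2$. So the genus does not determine the group.

\section{Proof of Theorem~\ref{thm:covers}}

Let $M=N/[N,N]=\ZZ[F/H]$, and let $\mu$ be a meridian of $D$ with class $e_H$.

\begin{lem}\label{lem:prod}
There are meridians $\ell_i$ of $L_i$ lifting $\gamma_i$ such that $\ell_1\cdots\ell_r\,\mu^d=1$ in $\Gamma/[N,N]$.
\end{lem}

\begin{proof}
For any meridians $\ell_i$ lifting the $\gamma_i$, the element $\xi=\ell_1\cdots\ell_r\mu^d$ lies in $M$. It is trivial in $H_1(\PP^2\setminus C)$, where $\mu$ has infinite order. So $\xi$ lies in the submodule $M_0$ of elements whose coefficients add up to zero.

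Put $w_i=\gamma_1\cdots\gamma_{i-1}$ and $\gamma_i'=w_i\gamma_iw_i^{-1}$. Conjugating each $\ell_i$ by an element $m_i\in M$ adds
\[
\sum_i w_i(1-\gamma_i)m_i=\sum_i(1-\gamma_i')w_im_i
\]
to $\xi$. The $\gamma_i'$ generate $F$, which acts transitively on $F/H$. Hence $\sum_i(1-\gamma'_i)M=M_0$, and we can make $\xi$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
The group $N$ is generated by the meridians of $D$. Hence an epimorphism $\Gamma\to G$ with the given inertia data kills $[N,N]$. The images $b_i,a$ of $\ell_i,\mu$ generate $G$ and satisfy (i) and (ii).

Conversely, write $\Gamma/[N,N]=M\rtimes\langle\ell_1,\dots,\ell_{r-1}\rangle$, where the second factor is free. Send $\ell_i$ to $b_i$ for $i<r$, and $e_{wH}$ to $w\cdot a\in c$. This defines a homomorphism, by (ii) and because the elements of $c$ commute. By (i) and Lemma~\ref{lem:prod}, it sends $\ell_r$ to $b_r$. So it is onto and has the required inertia data.
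\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ACT}]
Take $L_1=\{x=0\}$, so that $x$ has divisor $k(P_1-P_2)$ on $X$. We have $H\subset j\ZZ$ if and only if $x$ has a $j$-th root in $\CC(X)$. This happens if and only if $j\mid k$ and $n\mid k/j$. Thus $H=\lambda\ZZ$. Moreover $\lambda=k$ if and only if $P_1\sim P_2$, that is, if and only if $D$ is rational.

The conditions of Theorem~\ref{thm:covers} now say that $G=\langle a,b_1\rangle$, that $b_1^\lambda$ is central, and that $b_2=b_1^{-1}a^{-d}$.

(i) An element $a\in D_{2m}$ of order $m\ge3$ generates the rotations, so its conjugates commute. Then $b_1$ and $b_2$ must be reflections, and $b_1^\lambda$ is central exactly when $\lambda=2$.

(ii) Let $\Lambda=\mathbb F_2[\sigma]/(\sigma^k-1)$ and $I=(1+\sigma)\Lambda$, so that $G(k)=I\rtimes\langle\sigma\rangle$. All elements of $I\sigma^{\pm1}$ have order $k$. So if $\lambda=k$, we may take $a=1+\sigma\in I$ and $b_1=\sigma$.

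Conversely, suppose that a cover exists, and let $a$ be the image of $\mu$. It has order $2$. Assume that $a\notin I$. Then $k=2k'$ and $a=v\sigma^{k'}$ with $(1+\sigma^{k'})v=0$, that is, $v\in J:=(1+\sigma^{k'})\Lambda$. So $a$ lies in the abelian normal subgroup $J\times\langle\sigma^{k'}\rangle$, which is the kernel of $G(k)\to G(k')$. By Theorem~\ref{thm:covers}, $G(k')$ is generated by the image of $b_1$. This is impossible, since $G(2)=(\ZZ/2)^2$ and $G(k')$ is non-abelian for $k'\ge3$.

Hence $a\in I$, and Theorem~\ref{thm:covers} applies. The element $b_1$ generates $G(k)/I=\ZZ/k$, which acts faithfully on $I$. As $b_1^\lambda$ is central, $\lambda=k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:group}}

By Lemma~\ref{lem:ab}, we have to decide whether $N$ is abelian.

\subsection{Any number of lines}
We prove (i), with the notation of Lemma~\ref{lem:gen}. The family $\{C_v\}$ is equisingular, so we may assume that $C=C_{v_0}$ for a general $v_0\in V^\circ$.

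Let $\Omega$ be the set of pairs $(v,x)\in V^\circ\times T'$ such that the vertical line $\Phi_x$ is generic for $D_v$. For such a pair, an \emph{arc} is a simple arc in $\Phi_x$ which joins two points of $D_v$ and avoids the others. A thin disk around an arc meets $D_v$ in two points. We call the arc \emph{good} if the fundamental group of this twice punctured disk has abelian image in $\pi_1(\PP^2\setminus C_v)$. This depends neither on base points nor on the arc within its isotopy class. The complements form a locally trivial fibration over $V^\circ$, so transport along a path in $\Omega$ takes good arcs to good arcs.

Fix $(v_0,x_0)\in\Omega$, and write $\phi^{-1}(x_0)=\{p_1,\dots,p_k\}$ and $y_i=v_0(p_i)$.

\smallskip
\emph{Step 1: any two points $y_i,y_j$ are joined by a good arc.}
By Lemma~\ref{lem:gen}, $\partial v_0$ has a zero on the component of $B$ containing $(p_i,p_j)$. Join $(p_i,p_j)$ to this zero by a path in $B$ which lies over generic vertical lines except at its end. Near the end, the two points lie on the two branches of a node. The short arc between them is good, because the local group of a node is abelian. Transport this arc back to $x_0$.

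\smallskip
\emph{Step 2: loops in $\Omega$ at $(v_0,x_0)$ realize every pure braid.}
Let $\mathcal A\subset\CC^k$ be the union of the $\binom k2$ diagonal hyperplanes. Let $\epsilon:V\to\CC^k$ be evaluation at $p_1,\dots,p_k$, and put $V^*=\epsilon^{-1}(\CC^k\setminus\mathcal A)$. By Lemma~\ref{lem:gen}, the diagonals pull back to $\binom k2$ distinct hyperplanes of $V$. So $\epsilon$ maps a general affine line of $V$ isomorphically onto a line meeting $\mathcal A$ in $\binom k2=\deg\mathcal A$ distinct points. By Zariski's theorem on transversal lines \cite[Ch.~4, \S1]{Dimca}, the loops in such a line generate $\pi_1(\CC^k\setminus\mathcal A)$, the pure braid group. Also, $V^\circ\cap V^*$ is Zariski open and dense in $V^*$. So both maps
\[
\pi_1(V^\circ\cap V^*)\to\pi_1(V^*)\to\pi_1(\CC^k\setminus\mathcal A)
\]
are onto. Since $(V^\circ\cap V^*)\times\{x_0\}\subset\Omega$, the claim follows.

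\smallskip
\emph{Step 3: conclusion.}
The pure braid group acts transitively on the isotopy classes of arcs with two given endpoints. By Steps 1 and 2, every arc in $\Phi_{x_0}$ is good. Choose a geometric basis $\mu_1,\dots,\mu_k$ of $\pi_1(\Phi_{x_0}\setminus D)$, given by paths from a base point to the $y_i$ which are otherwise disjoint. The $i$-th and $j$-th paths together form an arc, so $\mu_i$ and $\mu_j$ commute in $\Gamma$. These elements generate $N$, so $N$ is abelian. \qed

\smallskip
For example, let $D$ be a general rational nodal curve of degree $d\ge3$, and take its $2d-2$ tangents through a general point. Then (i) applies, although the number $\kappa+2g-2$ in Nori's criterion equals $2-d$.

\subsection{Two or three lines}
We prove (ii) using \eqref{eq:kappa} and $k\le d$. If $r=2$, then $\kappa+2g-2\ge d-2>0$. If $r=3$ and $g\ge2$, then $\kappa+2g-2\ge2g-2>0$. In both cases Lemma~\ref{lem:Y}(i) applies. If $r=3$ and $g\le1$, then $d\ge5\ge2g+3$ and (i) applies.

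For (iii), note that $\overline D$ meets $E$ transversally in $d-2\ge1$ points, none of which lies on $\overline L_1\cup\overline L_2$. In a small ball around one of them, the complement of $\overline D\cup E$ has abelian fundamental group. For a nearby generic line $\Phi$, the set $\Phi\setminus D$ is a sphere with three punctures. At least two of these lie in a disk contained in the ball, and this punctured disk carries all of $\pi_1(\Phi\setminus D)$. So $N$ is abelian. \qed

\subsection{Optimality}
Let $q=g+1$. We choose a polynomial $f(s)$ and the set $S$ as follows:
\[
\begin{array}{lll}
g=0:& f=s, & S=\{0,\infty\};\\
g=1:& f=s(s^2-1), & S=\{0,1,\infty\};\\
g\ge2:& f=(s^q-1)(s^q-2),\quad & S=\{0,1,2,\infty\}.
\end{array}
\]
Let $X$ be the smooth curve $w^2=f(s)$ in the total space of $\OO_{\PP^1}(q)$, which has genus $g$. Put
\[
x=s^q,\qquad y=w+\beta(s),
\]
where $\beta$ is a general polynomial of degree at most $q$. Then $\phi=x$ has degree $2q$ and is unramified over $T$, and $y\in V$ with $Z=\emptyset$.

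We check that $y\in V^\circ$. The map $(s,y)$ embeds $X$ in $\OO_{\PP^1}(q)$. So the fiber coordinate separates points with the same $s$, and has non-zero derivative where $s$ ramifies. For points of a fiber of $\phi$ with different values of $s$, the values of $\beta$ can be chosen arbitrarily. So can the derivative of $\beta$ at $0$ and that of $\beta/s^q$ at $\infty$. The proof of Lemma~\ref{lem:gen} therefore applies to the space spanned by $w,1,s,\dots,s^q$. We obtain a nodal curve with $d=k=2g+2$.

On $\widetilde T$ we can choose single-valued branches of $s$ and $w$, and $w$ has no zero. The graphs $y=\beta(s)\pm w$ are disjoint components of $\widetilde D$. Their complement in $\widetilde U$ is isomorphic to $\widetilde T\times(\CC\setminus\{\pm1\})$. Hence $N$ maps onto a free group of rank two. \qed

\section{Proofs of Theorems~\ref{thm:deg} and~\ref{thm:detect}}

\begin{proof}[Proof of Theorem~\ref{thm:deg}{\rm(i)}]
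The first assertion follows from Theorem~\ref{thm:group} and Lemma~\ref{lem:ker}.

For the converse, let $\phi:X\to\PP^1$ be the compactification of the unramified cover of $T$ defined by $H$. Its degree is $k=[F:H]\ge2$. By Riemann--Hurwitz, $2g-2\le-2k+r(k-1)$, so $2g+3\le rk\le d$. Choose a general $Z$ of degree $d-k$ and a general $v\in V$. By Lemma~\ref{lem:gen}, $C_0=C_v$ is nodal, and $H(C_0)=H$.

A fiber of $\phi$ over $T'$ is identified with $F/H$. A zero of $\partial v$ on the component of $B$ through $(H,\gamma H)$ gives a node with label $\gamma$. By \eqref{eq:kappa} we have $\kappa>0$, so Lemma~\ref{lem:Y}(ii) smooths this node. Theorem~\ref{thm:group}(i) and Lemma~\ref{lem:ker} finish the proof.
\end{proof}

For type II, labels are elements of $\ZZ/\lambda$, defined up to sign. Put $e=2d-k-2\ge1$.

\begin{lem}\label{lem:count}
A nodal curve of type II has nodes of every non-zero label. It has exactly $\frac12(n-1)e-g$ nodes of label $0$.
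\end{lem}

\begin{proof}
Let $\Sigma_\lambda\to\Sigma_1$ be the cyclic cover of Hirzebruch surfaces given by $x=u^\lambda$. The preimage of $\overline D$ has $\lambda$ components, which the covering group permutes transitively. They are linearly equivalent, because this group preserves the negative section and the class of a fiber. Since $\overline D{}^2=k(2d-k)$, any two of them have intersection number $n(2d-k)$.

Near $P_1$ we can write $\overline D=\{x=w^k\}$. Its preimage consists of the $\lambda$ branches $u=\zeta w^n$ with $\zeta^\lambda=1$. The covering group permutes these transitively, so each component contains exactly one. Any two of them have contact of order $n$. The same holds at $P_2$.

Thus two distinct components meet in $n(2d-k)-2n=ne>0$ further points, all of which lie over nodes. So every non-zero label occurs, and the number of nodes with non-zero label is $\frac1\lambda\binom\lambda2ne=\frac12(k-n)e$. By the genus formula, $\overline D$ has $\frac12(k-1)e-g$ nodes in all.
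\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}{\rm(ii)}]
We know that $n\mid k$, and that $n=1$ exactly when $g=0$. Together with Lemma~\ref{lem:count}, this shows that the invariants of a nodal curve of type II are admissible.

By \eqref{eq:kappa} and Lemma~\ref{lem:Y}(ii), any node of $\overline D$ can be smoothed. By Lemma~\ref{lem:ker}, smoothing a node of label $j$ replaces $\lambda$ by $\gcd(\lambda,j)$. So $n\mid n'$ is necessary. A proper divisor $\lambda'$ of $\lambda$ is obtained from a node of label $\lambda'$, which always exists. The value $\lambda'=\lambda$ needs a node of label $0$, which exists exactly when $(g+1,n)$ is admissible. By Theorem~\ref{thm:group}(ii), $h_t$ is the natural map $K_\lambda\to K_{\lambda'}$, which is bijective only for $\lambda=\lambda'$.

Finally, Lemma~\ref{lem:gen} with $X=\PP^1$ and $x=z^k$ gives a curve with invariants $(0,1)$. Successive smoothings lead from it to $(1,n),(2,n),\dots$, and hence to every admissible pair.
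\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
Suppose that all abelian normal subgroups of $G$ are central, and let $\rho:\pi_1(\PP^2\setminus C_0)\to G$ be onto. By Theorem~\ref{thm:group}, $\rho(N)$ is abelian and normal, hence central. All meridians of $D_0$ are conjugate, so they have the same image. By Lemma~\ref{lem:ker}, $\rho$ factors through $h_t$. It gives a $G$-cover for $C_t$ with the same inertia data.

Conversely, let $a$ be a non-central element of an abelian normal subgroup of $G$. Choose $r$ such that there is an epimorphism $\theta:F\to G$. Let $\mathcal H$ be the finite set of subgroups $H\supset\ker\theta$ for which some epimorphism $W(H)\to G$ sends $e_H$ to a non-central element. We have $\ker\theta\in\mathcal H$: use $\theta$ on $F$, and send $e_{w\ker\theta}$ to $\theta(w)a\theta(w)^{-1}$. On the other hand $F\notin\mathcal H$, since $W(F)=\ZZ\times F$.

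Take $H$ maximal in $\mathcal H$ and $\gamma\notin H$, and apply Theorem~\ref{thm:deg}(i). The curve $C_0$ has a $G$-cover with non-central inertia along $D_0$. By maximality, every $G$-cover for $C_t$ has central inertia along $D_t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:detect}]
The two branches at the new node lie on the same component, so $h_t$ is bijective on abelianizations by Lemma~\ref{lem:ker}. This settles the abelian case of both statements. Let $G$ be non-abelian.

(i) Choose an abelian normal subgroup $A$, maximal among those for which $G/A$ is supersolvable. The group $G/A$ has a non-trivial cyclic normal subgroup. If $A$ were central, the preimage of this subgroup would be abelian, contradicting maximality. So Theorem~\ref{thm:detect} applies.

(ii) A minimal non-abelian subgroup $G_0\subset G$ is solvable \cite{MM}, so it has a normal subgroup of prime index. This subgroup is abelian by minimality, and it is not central since $G_0$ is non-abelian. By Theorem~\ref{thm:detect}, there is a degeneration for which some homomorphism to $G_0\subset G$ does not factor through the epimorphism $h_t$.
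\end{proof}

\section{Curves of type II with multiple points}

We prove Theorem~\ref{thm:wreath}. Let $C$ be of type II. A generic line near $L_1$ meets $D\cap U$ only near $P_1$. So the image in $\Gamma$ of the local group of $C$ at $P_1$ contains $N$. It also contains a meridian of $L_1$, so it is all of $\Gamma$. Since $P_1$ is a double point of $C$, the local group has two generators. This proves the necessity in (i).

\subsection{The curves}
Fix $j\ge1$ and $m\ge3$, and put $k=jm$. Let $\beta,\eta$ be general polynomials of degree $j$, and let $D$ be parametrized by
\[
x=z^k,\qquad y=\beta(s)+\frac{\eta(s)}{z-1},\qquad\text{where } s=z^m .
\]
In the notation of \S\ref{sec:prel}, we have $X=\PP^1$, $S=\{0,\infty\}$, $Z=\{1\}$ and $d=k+1$. Since $\eta(0)\neq0$ and $\deg\eta=j$, the fiber coordinate has non-zero derivative at $z=0$ and $z=\infty$. So the parametrization is birational and $C$ is of type II.

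The singular points of $D$ come from the equations $y(z)=y(\zeta z)$, where $\zeta^k=1$ and $\zeta\ne1$. If $\zeta^m=1$, the equation means $\eta(s)=0$. Each of the $j$ roots of $\eta$ gives $m$ branches through one point, with distinct slopes $dy/ds=\beta'(s)+\eta'(s)/(z-1)$.

If $\zeta^m\ne1$, consider the functions $y(z)-y(\zeta z)$ on $\CC^*\setminus\{1,\zeta^{-1}\}$ as $(\beta,\eta)$ varies. They form a vector space containing $z^m$ and a function with a pole at $1$. So they have no common zero and are not all proportional. As in Lemma~\ref{lem:gen}, a general one has zeros, all of them simple.

Finally, take three parameters with the same $x$, not all with the same $s$. Equality of $y$ at them imposes two independent conditions on $(\beta,\eta)$. If the three values of $s$ are distinct, this follows by interpolation with $\beta$. Otherwise one condition is $\eta(s)=0$ and the other involves $\beta$. So no such coincidence occurs for general $\beta,\eta$.

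Thus $D$ has $j$ ordinary $m$-fold points, and its other singular points are nodes. For $j\ge2$, the choice $\zeta=e^{2\pi i/k}$ gives a node of label $1$. Blowing up $P$, the two contacts and the $m$-fold points, we find
\[
\kappa=3(k+1)-1-2k-jm=2 .
\]
By Lemma~\ref{lem:Y}(ii), the node of label $1$ can be smoothed. The resulting curves $C_t$ have $g=1$ and $\kappa=2$, so $N$ is abelian for them by Lemma~\ref{lem:Y}(i). They have $H=F$ by Lemma~\ref{lem:ker}. Hence $\pi_1(\PP^2\setminus C_t)\cong W(F)=\ZZ^2$.

\subsection{The covers}
Let $Q=\langle a,b\rangle$ be a finite group, and take for $m$ a multiple of its exponent. Let $U'=\CC^*\times\CC$, with coordinates $(s,y)$, be the cyclic cover $x=s^j$ of $U$. The preimage of $D$ has $j$ components $D'_0,\dots,D'_{j-1}$, where $D'_0$ is parametrized by $(z^m,y(z))$. Put
\[
u=1+\frac{\eta(s)}{y-\beta(s)},\qquad
\psi=\frac{u^m}{s}=\frac{(y-\beta+\eta)^m}{s\,(y-\beta)^m}.
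\]
On $U'$, the fiber $\psi=1$ is the reduced curve $D'_0$, and it contains the points of indeterminacy of $\psi$. The fibers $\psi=0$ and $\psi=\infty$ have multiplicity $m$.

Take a $Q$-cover of $\PP^1$ unramified outside $0,1,\infty$, with monodromy $a$ at $1$, and pull it back by $\psi$. The pull-back is irreducible, since $\CC(s,y)=\CC(\psi,u)$. Its normalization is unramified over $U'\setminus D'_0$, by the choice of $m$. Let $\Gamma'=\pi_1(U'\setminus\bigcup D'_i)$, a normal subgroup of index $j$ in $\Gamma$. We have obtained an epimorphism $\theta:\Gamma'\to Q$ which sends the meridians of $D'_0$ onto the class of $a$ and kills the meridians of the other $D'_i$. The case $j=1$ completes the proof of (i).

For (ii), apply Euclid's algorithm to the images of $a,b$ in the cyclic group $Q/[Q,Q]$, by means of Nielsen transformations of the pair $(a,b)$. We may then assume that $a$ generates $Q/[Q,Q]$. The quotient of $Q$ by the normal closure of $a$ is then both cyclic and perfect, so the conjugates of $a$ generate $Q$.

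Let $\ell$ be a meridian of $L_1$. Compose the standard embedding $\Gamma\to\Gamma'\wr\ZZ/j$ with $\theta$. This gives a homomorphism $\Gamma\to Q\wr\ZZ/j$ whose image projects onto $\ZZ/j$. On $\Gamma'$ it is
\[
\xi\mapsto\bigl(\theta(\ell^{-i}\xi\ell^{i})\bigr)_{0\le i<j}.
\]
Conjugation by $\ell$ permutes the components $D'_i$ cyclically. So the meridians of $D'_0$ are sent to the elements $(a',1,\dots,1)$, where $a'$ runs over the class of $a$. These generate the first factor of $Q^j$. Hence the homomorphism is onto, and (ii) holds with $C_0=C$. \qed

\begin{thebibliography}{99}
\bibitem{ABST} E.~Artal Bartolo, S.~Bannai, T.~Shirane and H.~Tokunaga, \emph{Torsion divisors of plane curves and Zariski pairs}, arXiv:1910.06490.
\bibitem{ACT} E.~Artal Bartolo, J.~I.~Cogolludo and H.~Tokunaga, \emph{Nodal degenerations of plane curves and Galois covers}, arXiv:math/0411328.
\bibitem{Dimca} A.~Dimca, \emph{Singularities and topology of hypersurfaces}, Universitext, Springer, 1992.
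\bibitem{Lang} L.~Lang, \emph{Monodromy of rational curves on toric surfaces}, arXiv:1902.08099.
\bibitem{LT} L.~Lang and I.~Tyomkin, \emph{A note on the Severi problem for toric surfaces}, arXiv:2007.11550.
\bibitem{MM} G.~A.~Miller and H.~C.~Moreno, \emph{Non-abelian groups in which every subgroup is abelian}, Trans. Amer. Math. Soc. \textbf{4} (1903), 398--404.
\bibitem{Nori} M.~V.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.
\bibitem{Shimada} I.~Shimada, \emph{On the commutativity of fundamental groups of complements to plane curves}, Math. Proc. Cambridge Philos. Soc. \textbf{123} (1998), 49--52.
\bibitem{Tan} A.~Tannenbaum, \emph{Families of algebraic curves with nodes}, Compositio Math. \textbf{41} (1980), 107--126.
\bibitem{Zariski} O.~Zariski, \emph{On the problem of existence of algebraic functions of two variables possessing a given branch curve}, Amer. J. Math. \textbf{51} (1929), 305--328.
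\end{thebibliography}
\end{document}
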